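\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bM{\mathbb{M}}
\def\diag{\mathrm{diag}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\baselineskip=15pt
\allowdisplaybreaks

\title{On matrix inequalities between the power means: sharp growth, local
counterexamples and general generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Audenaert and Hiai determined the pairs $p<q$ for which
$((A^p+B^p)/2)^{1/p}\le((A^q+B^q)/2)^{1/q}$ for all matrices $A,B>0$. We show that for
every other pair $p<q$ the inequality fails arbitrarily close to the identity, and that no
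constant factor restores it. For spectra in $[1,h]$ the best factor has exact order
$h^{1-\delta}$, with an explicit $\delta=\delta(p,q)$, or $h/(\log h)^3$ if $pq=0$. We then
replace the two powers by arbitrary continuous strictly increasing functions and give a
necessary and sufficient condition for the inequality, in terms of Schur complements of
linear pencils. The natural condition of L\"owner--Kraus type is shown to be necessary but
not sufficient.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:}
Primary 15A45, 47A63, 47A64

\medskip\noindent
{\it Key Words and Phrases:}
Power mean, quasi-arithmetic mean, L\"owner order, Specht ratio, positive semidefinite
kernel, Schur complement
\end{abstract}

\section{Introduction}

Throughout, $\bM_n$ is the algebra of complex $n\times n$ matrices, $\bP_n$ is its positive
definite cone, and $\Phi$ is a unital positive linear map between two matrix algebras. Let
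$f$ be a {\it generator} on an interval $J$, that is, a continuous strictly increasing
function. For Hermitian $A,B$ with spectra in $J$, the associated {\it quasi-arithmetic
means} are
$$
M_f(\Phi,A):=f^{-1}\bigl(\Phi(f(A))\bigr),\qquad
M_f(A,B):=f^{-1}\biggl({f(A)+f(B)\over2}\biggr).
$$
The generators $f_p(t):=(t^p-1)/p$ and $f_0(t):=\log t$ on $(0,\infty)$ give the {\it power
means} $M_p(\Phi,A)=\Phi(A^p)^{1/p}$ and the {\it Log-Euclidean mean}
$M_0(\Phi,A)=\exp\Phi(\log A)$.

Audenaert and Hiai \cite{AH} found all $p<q$ for which
\begin{equation}\label{F-1.1}
M_p(A,B)\le M_q(A,B)
\end{equation}
holds for all $A,B>0$. Their counterexamples for the remaining pairs are small rotations of
nearly singular $2\times2$ matrices. This leads to three questions. Does a bound on the
condition number enlarge the admissible range of $(p,q)$? By how large a factor can
\eqref{F-1.1} fail? And for which generators $f,g$, not necessarily powers, is
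$M_f\le M_g$?

Hiai \cite{Hi} has carried the analysis of \cite{AH} over to weighted means with $p,q>0$
and to several weaker orders. On the second question, the Mond--Pe\v cari\'c method gives
upper bounds of Kantorovich and Specht type; see \cite[Chapter 4]{FMPS} and \cite{FLS}. On
the third, sufficient conditions in terms of operator monotonicity and convexity are given
in \cite{MPP,MPS}. We know of no matching lower bounds, and of no necessary and sufficient
condition for general $f,g$. We answer the first question in the negative, the second up to
constants depending only on $(p,q)$, and the third by a realization theorem.

Section 2 states the results and proves two short complements. Section 3 constructs the
counterexamples and proves the matching upper bounds. Section 4 proves the realization
theorem.

\section{Results and motivation}

We begin with some standard facts. If $A=\sum\lambda_i\Pi_i$ is a spectral decomposition
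and $E_i:=\Phi(\Pi_i)$, then
\begin{equation}\label{F-2.1}
\Phi(f(A))=\sum_if(\lambda_i)E_i,\qquad E_i\ge0,\quad\sum_iE_i=I.
\end{equation}
We call such a finite family $(\lambda_i,E_i)$ a {\it matrix measure}. Every matrix measure
comes from a compression: compress $\bigoplus\lambda_iI$ by the isometry with blocks
$E_i^{1/2}$. If $\Phi$ is the compression to an upper left corner and $U=I\oplus(-I)$, then
$M_f(A,UAU)$ is block diagonal with first block $M_f(\Phi,A)$. Hence, when all matrix sizes
are allowed, the inequalities below are the same for $M_f(\Phi,A)$, for matrix measures and
for $M_f(A,B)$. We also use the Jensen inequality $\psi(\Phi(A))\le\Phi(\psi(A))$ for
operator convex $\psi$ \cite{Ch}.

For $p<q$ put
$$
\delta=\delta(p,q):=\begin{cases}
\min\{2p,q\}&\text{if $0\le p<q$},\\
\min\{-p,q\}&\text{if $p<0<q$},\\
\min\{-p,-2q\}&\text{if $p<q\le0$}.
\end{cases}
$$
In this notation the known result is as follows.

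\begin{thm}[{\cite[Theorems 2.1 and 2.3]{AH}}]\label{T-2.1}
Let $p<q$. If $\delta\ge1$, then $M_p(\Phi,A)\le M_q(\Phi,A)$ for all $\Phi$ and all $A>0$.
If $\delta<1$, then \eqref{F-1.1} fails for some $A,B\in\bP_2$.
\end{thm}

Only the first, affirmative, half will be used. For $h>1$ let $C_{p,q}(h)$ be the least $C$
such that
$$
M_p(\Phi,A)\le C\,M_q(\Phi,A)\qquad\text{for all $\Phi$ and all $A$ with $I\le A\le hI$}.
$$
We write $\asymp$ when the ratio of the two sides lies between positive constants depending
only on $p,q$, and $\gtrsim$ for the one-sided version. Our first two theorems strengthen
the optimality of the range $\delta\ge1$ in opposite regimes.

\begin{thm}\label{T-2.2}
Let $p<q$ and $\delta<1$. Then, for $h\ge2$,
$$
C_{p,q}(h)\asymp\begin{cases}h^{1-\delta}&\text{if $pq\ne0$},\\
h/(\log h)^3&\text{if $pq=0$}.\end{cases}
$$
The lower bound already holds for the corner compression $\Phi:\bM_3\to\bM_2$, and hence for
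the means $M_p(A,B)$, $M_q(A,B)$ with $A,B\in\bP_3$.
\end{thm}

For $(p,q)=(0,1)$ the bound in \cite{FLS} is the Specht ratio, which has order $h/\log h$.
Thus it exceeds the best constant by a factor of order $(\log h)^2$.

\begin{thm}\label{T-2.3}
Let $p<q$ and $\delta<1$. For every $h>1$ and $\alpha\in(0,1)$ there are real symmetric
matrices $A,B$ with $I\le A,B\le hI$ such that
$$
((1-\alpha)A^p+\alpha B^p)^{1/p}\not\le((1-\alpha)A^q+\alpha B^q)^{1/q},
$$
where the exponent $0$ refers to the Log-Euclidean mean. In particular $C_{p,q}(h)>1$ for
every $h>1$.
\end{thm}

The size $3$ in Theorem \ref{T-2.2} cannot be lowered in general. For $-1<p<0$ and $q\ge1$
the failure is unbounded, but the next proposition shows that no $2\times2$ examples can
detect this.

\begin{prop}\label{P-2.4}
If $p<0$ and $q\ge1$, then $M_p(A,B)\le3\cdot2^{-1/p}M_q(A,B)$ for all $A,B\in\bP_2$.
\end{prop}

\begin{proof}
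Let $a_1\ge a_2$, $b_1\ge b_2$ and $x_1\ge x_2$ be the eigenvalues of $A$, $B$ and
$X:=M_p(A,B)$. Since $2X^p\ge A^p,B^p$, we have $x_i\le2^{-1/p}\min\{a_i,b_i\}$. Choose unit
eigenvectors $\xi,\eta$ for $a_1,b_1$ with $\<\xi,\eta\>\ge0$. Then
$X^p=cI-s\xi\xi^*-t\eta\eta^*$ with $s,t\ge0$. By the Perron--Frobenius theorem, $x_1$ has a
unit eigenvector $\zeta=c_1\xi+c_2\eta$ with $c_1,c_2\ge0$. As $c_1^2+c_2^2\le1$, the
Schwarz inequality gives $\zeta\zeta^*\le\xi\xi^*+\eta\eta^*$. Therefore
$$
X\le x_2I+x_1\zeta\zeta^*
\le2^{-1/p}\Bigl({a_2+b_2\over2}I+a_1\xi\xi^*+b_1\eta\eta^*\Bigr)
\le3\cdot2^{-1/p}M_1(A,B),
$$
and $M_1\le M_q$ by Theorem \ref{T-2.1}.
\end{proof}

Now let $f,g$ be arbitrary generators on $J$. We write $M_f\le M_g$ if
$M_f(\Phi,A)\le M_g(\Phi,A)$ for all $\Phi$ and all $A$ with spectrum in $J$. Suppose for the
moment that $J$ is open and $f,g$ are $C^1$ with positive derivatives. With $f^{[1]}$
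denoting the first divided difference, define
\begin{equation}\label{F-2.2}
K_y(s,t):={g(y)-{1\over2}(g(s)+g(t))\over g^{[1]}(s,t)}
-{f(y)-{1\over2}(f(s)+f(t))\over f^{[1]}(s,t)},\qquad y,s,t\in J.
\end{equation}
For kernels we write $k\succeq k'$ if $k-k'$ is positive semidefinite. Lemma \ref{L-3.2}
below shows that $M_f\le M_g$ implies $K_y\succeq0$ for all $y$. When $g(t)=t$ and $f$ is
smooth, this is Kraus's criterion \cite{Kr} for the operator convexity of $f^{-1}$, so it
is also sufficient. The proof of Theorem \ref{T-2.3} shows that it is sufficient for power
means as well. It is therefore natural to expect that it always characterizes $M_f\le M_g$.
This is false.

\begin{thm}\label{T-2.5}
There are real analytic generators $f,g$ on $(-1,\infty)$, with positive derivatives, such
that $K_y\succeq0$ for every $y$, but $M_f(\Phi,A)\not\le M_g(\Phi,A)$ for some $A$ and some
$\Phi$ with values in $\bM_2$.
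\end{thm}

To state a correct criterion, consider an orthogonal sum $\cE_0\oplus\cE_+\oplus\cE_-$ of
finite-dimensional Hilbert spaces, where $\cE_\pm$ may be zero. A Hermitian operator $T$ on
it is of {\it saddle type} if its compression to $\cE_+$ is positive definite and its
compression to $\cE_-$ is negative definite. The compression $T_{22}$ to
$\cE_+\oplus\cE_-$ is then invertible, so the Schur complement
$S(T):=T_{11}-T_{12}T_{22}^{-1}T_{21}$ is defined on $\cE_0$. When $\cE_0=\bC$ it is a real
number.

\begin{thm}\label{T-2.6}
Let $f,g$ be generators and $u,v$ continuous real functions on a compact interval $J$. The
following are equivalent.
\begin{itemize}
\item[\rm(i)] $u(M_f(\Phi,A))\le v(M_g(\Phi,A))$ for all $\Phi$ and all $A$ with spectrum in
$J$.
\item[\rm(ii)] For every $\eps>0$ there are Hermitian operators $P_0,P_1,Q_0,Q_1$ on some
space $\bC\oplus\cE_+\oplus\cE_-$ such that, for every $x\in J$, the operators
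$$
Q(x):=Q_0+f(x)Q_1,\qquad P(x):=P_0+g(x)P_1
$$
are of saddle type and satisfy
$$
Q(x)\le P(x),\qquad S(Q(x))\ge u(x)-\eps,\qquad S(P(x))\le v(x)+\eps.
$$
\end{itemize}
\end{thm}

With $u(x)=v(x)=x$ this characterizes $M_f\le M_g$ with no regularity assumption; a general
interval is exhausted by compact ones. For example, $M_{1/2}\le M_1$ is obtained from
$$
Q(x)=\begin{bmatrix}0&\sqrt x\\\sqrt x&-1-\tau\end{bmatrix}\le
\begin{bmatrix}x&0\\0&-\tau\end{bmatrix}=P(x),\qquad\tau\searrow0.
$$
With $u(x)=x$ and $v(x)=Cx$ it gives an exact dual description of $C_{p,q}(h)$.

Schur complements of linear pencils were used to represent matrix convex and operator
monotone functions by Helton, McCullough and Vinnikov \cite{HMV} and by P\'alfia \cite{Pa}.
Separation arguments of the kind we use appear in \cite{EW,Pa,Sp}. Here there are two
pencils, and their pivot blocks are allowed to be indefinite.

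For a class of generators that includes all pairs $p\le0\le q$, $p\ne q$, the answer is
explicit.

\begin{thm}\label{T-2.7}
Assume that $\inf_Jf=-\infty$, that $\sup_Jg=+\infty$, and that $g$ is not an affine
function of $f$. Then $M_f\le M_g$ if and only if $f^{-1}$ and $g^{-1}$ are both operator
monotone.
\end{thm}

\begin{proof}
By L\"owner's integral representation \cite[Chapter V]{Bh}, an operator monotone function
is operator concave if its interval is unbounded above, and operator convex if its interval
is unbounded below. So the stated condition gives
$M_f(\Phi,A)\le\Phi(A)\le M_g(\Phi,A)$ by Jensen's inequality.

Conversely, let $M_f\le M_g$. The scalar case shows that $g\circ f^{-1}$ is convex. Its
limiting slopes are $\mu$ and $1/\nu$, where
$$
\mu:=\lim_{z\to\inf J}g(z)/f(z),\qquad\nu:=\lim_{y\to\sup J}f(y)/g(y).
$$
Thus $\mu,\nu\in[0,\infty)$, and $\mu\nu<1$ because $g\circ f^{-1}$ is not affine. Let
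$X=\sum x\Pi_x$ have spectrum in $J$, and let $D_1,D_2\ge0$. For $y$ near $\sup J$ and $z$
near $\inf J$, form the matrix measure with masses $E_y=D_1/g(y)$ at $y$, $E_z=-D_2/f(z)$ at
$z$, and $W\Pi_xW$ at $x$, where $W=(I-E_y-E_z)^{1/2}$. The integrals of $f$ and $g$ tend to
$$
f(X)+\nu D_1-D_2\qquad\text{and}\qquad g(X)+D_1-\mu D_2.
$$
Choosing $(D_1,D_2)=(D,\nu D)$ and $(\mu D,D)$ we obtain, for every $D\ge0$,
$$
f^{-1}\bigl(f(X)-(1-\mu\nu)D\bigr)\le X\le g^{-1}\bigl(g(X)+(1-\mu\nu)D\bigr).
$$
This is the required operator monotonicity.
\end{proof}

We do not obtain a closed formula for $C_{p,q}(h)$. Nor do our proofs bound the size of the
matrices in Theorem \ref{T-2.3} or of the pencils in Theorem \ref{T-2.6}.

\section{Counterexamples}

The map $A\mapsto hA^{-1}$ preserves the condition $I\le A\le hI$, and
\begin{equation}\label{F-3.1}
M_{-p}(\Phi,hA^{-1})=h\,M_p(\Phi,A)^{-1}.
\end{equation}
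Also $\delta(-q,-p)=\delta(p,q)$. So in Theorems \ref{T-2.2} and \ref{T-2.3} we may replace
$(p,q)$ by $(-q,-p)$, and we assume in Sections 3.1--3.3 that $q>0$.

\subsection{The lower bounds in Theorem \ref{T-2.2}}

Let $f=f_p$ and $g=f_q$, so that $f(1)=g(1)=0$. For $1<\lambda<h$ and a probability vector
$(w_1,w_2,w_3)$ with positive entries, put
$$
\kappa_f:={f(\lambda)\over f(h)},\quad\kappa_g:={g(\lambda)\over g(h)},\quad
(c_1,c_2,c_3):=(\kappa_g,-1,1-\kappa_g),\quad N:=\sum_{i=1}^3{c_i^2\over w_i}.
$$

\begin{lemma}\label{L-3.1}
Let $A=\diag(h,\lambda,1)$. There is a compression $\Phi:\bM_3\to\bM_2$ such that the
$(2,2)$ entries of $X:=M_p(\Phi,A)$ and $Y:=M_q(\Phi,A)$ satisfy
$$
X_{22}\ge f^{-1}(w_1f(h))\,{(\kappa_f-\kappa_g)^2\over N},\qquad
g(Y_{22})={g(\lambda)\over N}\biggl({\kappa_g\over w_1}+{1\over w_2}\biggr).
$$
\end{lemma}

\begin{proof}
Since $\sum c_i=0$, the vectors $(\sqrt{w_i})_i$ and $(c_i/\sqrt{Nw_i})_i$ are orthonormal.
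Let $\Phi$ be the compression to their span, written in this basis. For $a:=\Phi(f(A))$ and
$b:=\Phi(g(A))$ we find
$$
a_{11}\ge w_1f(h),\quad a_{12}={f(h)(\kappa_g-\kappa_f)\over\sqrt N},\quad b_{12}=0,\quad
b_{22}={g(\lambda)\over N}\biggl({\kappa_g\over w_1}+{1\over w_2}\biggr).
$$
As $b$ is diagonal, $g(Y_{22})=b_{22}$. Let $\mu_1\ge\mu_2$ be the eigenvalues of $a$, and
$(\cos\vartheta,\sin\vartheta)$ an eigenvector for $\mu_1$. Since $0\le a\le f(h)I$,
$$
|a_{12}|=(\mu_1-\mu_2)|\sin\vartheta\cos\vartheta|\le f(h)|\sin\vartheta|.
$$
Finally $X_{22}\ge f^{-1}(\mu_1)\sin^2\vartheta$ and $\mu_1\ge a_{11}$.
\end{proof}

After a unitary conjugation of $A$, the map $\Phi$ is the corner compression. It suffices to
treat large $h$, since the choice $A=I$ gives the lower bound $1$. We apply the lemma twice.

{\it Example 1: $q>\max\{p,0\}$.}\enspace
Take $\lambda=2$ and $w=(1-2\eps,\eps,\eps)$, where
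$$
\eps=1/4\ \ (p>0),\qquad\eps=1/\log h\ \ (p=0),\qquad\eps=h^p\ \ (p<0).
$$
For large $h$ we have $\eps\le1/4$ and $1/\eps\le N\le3/\eps$. Hence $g(Y_{22})\le2g(2)$,
and $Y_{22}$ is bounded. In the three cases, $f^{-1}((1-2\eps)f(h))$ is at least
$2^{-1/p}h$, $e^{-2}h$ and $3^{1/p}h$, respectively. Moreover $\kappa_g/\kappa_f\to0$, so
$|\kappa_f-\kappa_g|\asymp1/f(h)$. Therefore
\begin{equation}\label{F-3.2}
{X_{22}\over Y_{22}}\gtrsim{h\eps\over f(h)^2}\asymp
\begin{cases}h^{1-2p}&\text{if $p>0$},\\h/(\log h)^3&\text{if $p=0$},\\
h^{1+p}&\text{if $p<0$}.\end{cases}
\end{equation}

{\it Example 2: $0<p<q$.}\enspace
Take $\lambda=h/2$ and $w=({1-\eps\over2},{1-\eps\over2},\eps)$ with $\eps=h^{-q}$. Then
$\kappa_f\to2^{-p}$, $\kappa_g\to2^{-q}$ and $N\asymp h^q$. Again $Y_{22}$ is bounded, and
$f^{-1}(w_1f(h))\ge4^{-1/p}h$ for large $h$. Therefore $X_{22}/Y_{22}\gtrsim h^{1-q}$.

For $p\ge0$ these two examples give the required lower bound. For $p<0<q$, apply
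\eqref{F-3.2} to both $(p,q)$ and $(-q,-p)$. By \eqref{F-3.1} this gives the lower bounds
$h^{1+p}$ and $h^{1-q}$, and the larger of them is $h^{1-\delta}$.

\subsection{The upper bounds in Theorem \ref{T-2.2}}

Let $I\le A\le hI$, $X:=M_p(\Phi,A)$ and $Y:=M_q(\Phi,A)$, so that $I\le X,Y\le hI$.

If $p\ne0$, then $\delta>0$. Theorem \ref{T-2.1}, applied to $(p/\delta,q/\delta)$ and
$A^\delta$, gives $X^\delta\le Y^\delta$. Hence
$$
X\le h^{1-\delta}X^\delta\le h^{1-\delta}Y^\delta\le h^{1-\delta}Y.
$$

If $p=0$, put $L:=\log h$ and $r:=\min\{q,1\}$. The function
$$
\psi(x):={(1+x)^2\over L+1-x}={(L+2)^2\over L+1-x}-(L+3+x)
$$
is operator convex on $[0,L]$. For $x\in[0,L]$ and $z:=L-x$ we have $1+L\le(1+x)(1+z)$.
Together with $(1+t)^3\le4e^t$ for $t\ge0$, this yields
$$
e^x\le{4h\over(1+z)^3}\le{4h\,\psi(x)\over(1+L)^2},\qquad
\psi(x)\le{(1+x)^3\over1+L}\le{4e^{rx}\over r^3(1+L)}.
$$
Jensen's inequality now gives
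$$
X\le{4h\over(1+L)^2}\,\psi(\Phi(\log A))\le{4h\over(1+L)^2}\,\Phi(\psi(\log A))
\le{16h\over r^3(1+L)^3}\,\Phi(A^r).
$$
Since $\Phi(A^r)\le\Phi(A^q)^{r/q}=Y^r\le Y$, Theorem \ref{T-2.2} is proved.

\subsection{Proof of Theorem \ref{T-2.3}}

Like \cite[Lemma 3.1]{AH}, the next lemma is a second order expansion in a rotation angle.
Here both matrices are rotated, so that the first order terms cancel.

\begin{lemma}\label{L-3.2}
Let $f,g$ be $C^1$ with positive derivatives on an open interval $J$, and let $0<\alpha<1$.
Suppose that
$$
f^{-1}((1-\alpha)f(A)+\alpha f(B))\le g^{-1}((1-\alpha)g(A)+\alpha g(B))
$$
for all real symmetric $A,B$ with spectra in $J$. Then $K_y\succeq0$ for every $y\in J$.
\end{lemma}

\begin{proof}
For $x_1,\dots,x_n,y\in J$ let $\mathbf1$ be the column of $n$ ones, and put
$$
D:=\diag(x_1,\dots,x_n,y),\qquad
T:=\begin{bmatrix}0&\mathbf1\\-\mathbf1^*&0\end{bmatrix},
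$$
$$
A:=e^{\alpha\theta T}De^{-\alpha\theta T},\qquad
B:=e^{-(1-\alpha)\theta T}De^{(1-\alpha)\theta T}.
$$
As $\theta\to0$,
$$
(1-\alpha)f(A)+\alpha f(B)=f(D)+{\alpha(1-\alpha)\over2}\,\theta^2\,[T,[T,f(D)]]
+O(\theta^3).
$$
For $i,j\le n$ the $(i,j)$ entry of the double commutator is $2f(y)-f(x_i)-f(x_j)$. By the
Daleckii--Krein formula \cite[Theorem V.3.3]{Bh}, the derivative of $f^{-1}$ at $f(D)$
divides this entry by $f^{[1]}(x_i,x_j)$. The same holds for $g$. So the upper left
$n\times n$ block of the difference of the two means is
$\alpha(1-\alpha)\theta^2[K_y(x_i,x_j)]+o(\theta^2)$.
\end{proof}

Let $f=f_p$ and $g=f_q$, and suppose that there is no counterexample for some $h$ and
$\alpha$. We shall deduce that $\delta\ge1$. By the lemma and the homogeneity
$K_{cy}(cs,ct)=cK_y(s,t)$, the kernel $K_1$ is positive semidefinite on a neighbourhood of
$1$.

We first extend this to the whole half-line. Let $m:=\max\{|p|,q,1\}$. The functions $f,g$
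are holomorphic and injective on the sector $\Sigma:=\{|\arg s|<\pi/m\}$. Hence
$f^{[1]},g^{[1]}$ have no zeros on $\Sigma\times\Sigma$, and $K_1$ is holomorphic there. The
function $s(z):=((1+z)/(1-z))^{2/m}$ maps the unit disc onto $\Sigma$, and $(-1,1)$ onto
$(0,\infty)$. Thus
$$
K_1(s(z),s(w))=\sum_{i,j\ge0}k_{ij}z^iw^j,\qquad|z|,|w|<1.
$$
The coefficient $k_{ij}$ is a limit of divided differences, of order $i$ in $z$ and $j$ in
$w$, at real nodes near $0$. So each section $[k_{ij}]_{i,j\le n}$ is a limit of matrices
$V[K_1(s(z_a),s(z_b))]V^*$ with $z_a$ real and small, and is therefore positive
semidefinite. Summing the series shows that $K_1\succeq0$ on $(0,\infty)$. By homogeneity,
$K_y\succeq0$ on $(0,\infty)$ for every $y>0$.

Now let $y$ tend to the endpoints. As $y\to\infty$ we have $K_y/g(y)\to1/g^{[1]}$, whence
$g^{[1]}(s,1)^2\ge g'(s)g'(1)$. For $s\to\infty$ this requires $2q-2\ge q-1$, that is,
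$q\ge1$.

{\it Case $p\le0$.}\enspace
As $y\to0$ we have $K_y/|f(y)|\to1/f^{[1]}$, whence $f^{[1]}(s,1)^2\ge s^{p-1}$. Since
$f^{[1]}(s,1)=O(s^{-1}\log s)$ as $s\to\infty$, we get $p\le-1$.

{\it Case $p>0$.}\enspace
As $y\to0$, $K_y$ tends to
$$
K_0(s,t)=(s-t)\biggl({t^p\over s^p-t^p}-{t^q\over s^q-t^q}\biggr),\qquad
K_0(s,s)=s\biggl({1\over p}-{1\over q}\biggr).
$$
Since $K_0(s,1)\sim s^{1-p}$ as $s\to\infty$, the inequality
$K_0(s,1)^2\le K_0(s,s)K_0(1,1)$ requires $p\ge1/2$.

In both cases $\delta\ge1$, which proves Theorem \ref{T-2.3}.

\subsection{Proof of Theorem \ref{T-2.5}}

Let $R:=10^4$, and for $s\ge0$ put
$$
u_0(s):={s^3-1\over s+1},\qquad u_1(s):={s^3\over(s+R)^2},\qquad
u(s):=u_0(s)+{s\over R}+10u_1(s).
$$
Then $u'>0$, and $u$ maps $(0,\infty)$ onto $(-1,\infty)$. We take $f:=u^{-1}$ and $g:=f^3$.
Write
$$
d:=s^2+st+t^2,\qquad\Lambda_u(s,t):={s+t\over d}\,u^{[1]}(s,t),
$$
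and let $F\otimes G$ denote the kernel $F(s)G(t)$. Substitution in \eqref{F-2.2} gives
$$
K_{u(y)}(u(s),u(t))=(y-s)(y-t)\Bigl(1+{y\over s+t}\Bigr)\Lambda_u(s,t),\qquad y,s,t>0.
$$
By Schur's product theorem, the first assertion of Theorem \ref{T-2.5} follows from the next
lemma.

\begin{lemma}\label{L-3.3}
$\Lambda_u\succeq0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The kernels $k_1:=1/(s+t)$ and $k_2:=st/(s+t)^2$ are positive semidefinite. From
$1/d=\sum_{n\ge0}(st)^n(s+t)^{-2n-2}$ we get
$$
(s+t)/d\succeq k_1,\qquad st/d\succeq k_2,\qquad(s+t)^2/d\succeq0.
$$
Put $\phi(s):=(s-1)/(s+1)$, $a(s):=R^2/(s+R)^2$ and $b(s):=Rs/(s+R)^2$. Direct computation
gives
\begin{align*}
\Lambda_{u_0}&=1+\phi(s)\phi(t)\,{st+s+t\over d}\succeq(\phi\otimes\phi)(k_1+k_2),\\
\Lambda_{u_1}&={s^2t^2(s+t)/d+2Rst(s+t)^2/d+R^2(s+t)\over(s+R)^2(t+R)^2}
\succeq{1\over R}(a\otimes b+b\otimes a).
\end{align*}
Consequently
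\begin{equation}\label{F-3.3}
\Lambda_u\succeq\Gamma+{10\over R}(a\otimes b+b\otimes a),\qquad
\Gamma:=(\phi\otimes\phi)(k_1+k_2)+{k_1\over R}.
\end{equation}

Now $k_1$ is the reproducing kernel of the Hardy space of the right half-plane, with norm
$\|F\|^2={1\over2\pi}\int|F(i\tau)|^2\,d\tau$. So $F\otimes F\preceq\|F\|^2k_1$ for every
$F$ in this space that is real on $(0,\infty)$. We have $\|a\|^2=R/4$, and $|a|\le1$ on the
imaginary axis. Since $1-\phi=2/(1+s)$ and $(1-\phi)b={2s\over1+s}\cdot{a\over R}$, it
follows that
$$
\|(1-\phi)a\|^2\le2,\qquad\|(1-\phi)b\|^2\le1/R.
$$
Also $b=k_2(\cdot,R)$, so $b\otimes b\preceq k_2(R,R)k_2=k_2/4$. Split $a$ and $b$ according
to $1=\phi+(1-\phi)$, and use $(F+G)\otimes(F+G)\preceq2F\otimes F+2G\otimes G$. This gives
$$
a\otimes a\preceq{R\over2}(\phi\otimes\phi)k_1+4k_1\preceq4R\,\Gamma,\qquad
b\otimes b\preceq{1\over2}(\phi\otimes\phi)k_2+{2\over R}k_1\preceq2\Gamma.
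$$
Hence
$$
a\otimes b+b\otimes a\succeq-{a\otimes a\over\sqrt{2R}}-\sqrt{2R}\,b\otimes b
\succeq-4\sqrt{2R}\,\Gamma.
$$
As $40\sqrt{2R}<R$, the lemma follows from \eqref{F-3.3}.
\end{proof}

Suppose now that $M_f(\Phi,A)\le M_g(\Phi,A)$ whenever $\Phi$ has values in $\bM_2$. Then
$$
u\Bigl(\sum s_iE_i\Bigr)\le u\Bigl(\Bigl(\sum s_i^3E_i\Bigr)^{1/3}\Bigr)
$$
for every $2\times2$ matrix measure with $s_i>0$, and by continuity with $s_i\ge0$. The
L\"owner kernel of $w\mapsto u(w^{1/3})$ at $(s^3,t^3)$ is $\Lambda_u/(s+t)\succeq0$. So this
function is operator monotone on $(0,\infty)$, and in particular concave
\cite[Chapter V]{Bh}. For a unit vector $\xi$ and $X=\sum s_iE_i$, the scalar Jensen
inequality therefore gives
\begin{equation}\label{F-3.4}
\<u(X)\xi,\xi\>\le u\Bigl(\Bigl(\sum s_i^3\<E_i\xi,\xi\>\Bigr)^{1/3}\Bigr).
\end{equation}

Take $X=\diag(1,R)$ and $\xi=(\sqrt{1-\theta},\sqrt\theta)$ with $0<\theta<1$, and let
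$m_k:=\<X^k\xi,\xi\>=1+\theta(R^k-1)$. For $s_1>m_2/m_1$ put
$$
E_1:={X\xi\xi^*X\over s_1m_1},\qquad E_2:={X-s_1E_1\over s_2},\qquad
E_3:=I-E_1-E_2,\qquad s_3:=0.
$$
Here $\|E_1\|<1$, $E_2\ge0$ and $E_2\xi=0$. For large $s_2$ we thus have a matrix measure
with $\sum s_iE_i=X$ and $\sum s_i^3\<E_i\xi,\xi\>=s_1^2m_1$. Letting $s_1\searrow m_2/m_1$
in \eqref{F-3.4}, we obtain
$$
(1-\theta)u(1)+\theta u(R)\le u\bigl((m_2^2/m_1)^{1/3}\bigr).
$$
The two sides agree at $\theta=0$. Comparing their derivatives there and using
$u'(1)\le3/2+1/R+30/R^2$, we get
$$
u(R)-u(1)\le{2R^2-R-1\over3}\,u'(1)<R^2+{2\over3}R+20.
$$
But $u(R)=R^2+{3\over2}R+2-{2\over R+1}$ and $u(1)<1$, so $u(R)-u(1)>R^2+{3\over2}R$. This
contradiction proves Theorem \ref{T-2.5}.

\section{Proof of Theorem \ref{T-2.6}}

Let $T$ be of saddle type and $\xi\in\cE_0$. For $\omega=\xi+\omega_++\omega_-$ with
$\omega_\pm\in\cE_\pm$, the form $\<T\omega,\omega\>$ is strictly convex in $\omega_+$ and
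strictly concave in $\omega_-$. Its unique stationary point is thus a saddle point, and
\begin{equation}\label{F-4.1}
\<S(T)\xi,\xi\>=\max_{\omega_-}\min_{\omega_+}\<T\omega,\omega\>
=\min_{\omega_+}\max_{\omega_-}\<T\omega,\omega\>.
\end{equation}
In particular, $T\le T'$ implies $S(T)\le S(T')$ when both are of saddle type.

\subsection{Sufficiency}

Assume (ii), and let $X:=M_f(\Phi,A)$ and $Y:=M_g(\Phi,A)$ lie in $\bM_n$. By \eqref{F-2.1},
$$
\widehat Q:=Q_0\otimes I+Q_1\otimes f(X)=\sum_iQ(\lambda_i)\otimes E_i
\le\sum_iP(\lambda_i)\otimes E_i=P_0\otimes I+P_1\otimes g(Y)=:\widehat P.
$$
If $X=\sum x\Pi_x$ is the spectral decomposition, then $\widehat Q=\sum Q(x)\otimes\Pi_x$.
So $\widehat Q$ is of saddle type on
$\bC^n\oplus(\cE_+\otimes\bC^n)\oplus(\cE_-\otimes\bC^n)$, and
$S(\widehat Q)=\sum S(Q(x))\Pi_x\ge u(X)-\eps I$. In the same way $\widehat P$ is of saddle
type and $S(\widehat P)\le v(Y)+\eps I$. Hence $u(X)\le v(Y)+2\eps I$ for every $\eps>0$.

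\subsection{Necessity}

Assume (i) and fix $\eps>0$. By polynomial approximation there is $\rho>0$ such that, for
Hermitian $X,X'$ of any size with spectra in $J$,
\begin{equation}\label{F-4.2}
\|f(X)-f(X')\|\le\rho\quad\Longrightarrow\quad\|u(X)-u(X')\|\le\eps/4,
\end{equation}
and likewise with $(g,v)$ in place of $(f,u)$. Cover $J$ by compact subintervals
$J_1,\dots,J_k$ on each of which $f,g$ oscillate by at most $\rho$ and $u,v$ by at most
$\eps/4$. Choose $x_j\in J_j$.

{\it Step 1: a system of strict inequalities.}\enspace
Put
$$
\cE:=\Bigl\{(\eta,\zeta)\in\bC^k\times\bC^k:\sum\eta_j=\sum\zeta_j\Bigr\},\qquad
e_0:=(\mathbf1/k,\mathbf1/k),
$$
and define subspaces of $\cE$ by
$$
\cE_+:=\{\eta=0\},\quad\cE_-:=\{\zeta=0\},\quad
\cF_j:=\{\eta_i=0\text{ for }i\ne j\},\quad\cG_j:=\{\zeta_i=0\text{ for }i\ne j\}.
$$
Give $\cE$ an inner product for which $\cE=\bC e_0\oplus\cE_+\oplus\cE_-$ is orthogonal and
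$\|e_0\|=1$. Then $\<(\eta,\zeta),e_0\>=\sum\eta_j=\sum\zeta_j$. We seek Hermitian
$P_0,P_1,Q_0,Q_1$ such that, for unit vectors $\omega$ and all $j$,
\begin{align}
\<(P(x)-Q(x))\omega,\omega\>&>0&&(x\in J,\ \omega\in\cE),\label{F-4.3}\\
\<Q(x)\omega,\omega\>&>(u(x)-\eps)|\<\omega,e_0\>|^2&&(x\in J_j,\ \omega\in\cF_j),
\label{F-4.4}\\
-\<P(x)\omega,\omega\>&>-(v(x)+\eps)|\<\omega,e_0\>|^2&&(x\in J_j,\ \omega\in\cG_j).
\label{F-4.5}
\end{align}

Any solution satisfies (ii). Indeed, let $x\in J_j$. Since $\cE_+\subset\cF_j$ and
$\cE_-\subset\cG_j$, we have $0<Q(x)<P(x)$ as forms on $\cE_+$, and $Q(x)<P(x)<0$ as forms
on $\cE_-$. So both operators are of saddle type. There is $\omega_-\in\cE_-$ with
$e_0+\omega_-+\cE_+\subset\cF_j$, so \eqref{F-4.1} and \eqref{F-4.4} give
$S(Q(x))\ge u(x)-\eps$. Symmetrically, \eqref{F-4.5} gives $S(P(x))\le v(x)+\eps$.

{\it Step 2: the alternative.}\enspace
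The system has the form $\ell_\iota(Z)>c_\iota$, where $Z=(P_0,P_1,Q_0,Q_1)$, the
$\ell_\iota$ are real linear functionals, and the pairs $(\ell_\iota,c_\iota)$ form a compact
set. If the convex hull of this set misses the ray $\{0\}\times[0,\infty)$, strict
separation gives $Z$ and $\tau\ge0$ with $\ell_\iota(Z)>\tau c_\iota$ for all $\iota$. By
compactness we may take $\tau>0$, and then $Z/\tau$ is a solution.

Suppose therefore that some finite convex combination of \eqref{F-4.3}--\eqref{F-4.5} has
left side identically zero in $Z$ and right side nonnegative. Collecting the multiples of
$\omega\omega^*$, we obtain positive semidefinite operators $D_i,A_l,B_m$, not all zero, and
points $y_i,s_l,t_m\in J$ with the following properties. For each $l$ there is an index
$j(l)$ such that $s_l\in J_{j(l)}$ and $A_l$ has range in $\cF_{j(l)}$. The same holds for
$t_m$ and $B_m$, with the spaces $\cG_j$. Moreover,
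\begin{gather}
G:=\sum D_i=\sum A_l=\sum B_m\ne0,\nonumber\\
\sum f(y_i)D_i=\sum f(s_l)A_l,\qquad\sum g(y_i)D_i=\sum g(t_m)B_m,\label{F-4.6}\\
\sum(u(s_l)-\eps)\<A_le_0,e_0\>\ge\sum(v(t_m)+\eps)\<B_me_0,e_0\>.\label{F-4.7}
\end{gather}

{\it Step 3: a contradiction.}\enspace
On the range of $G$ put $\tilde D_i:=G^{-1/2}D_iG^{-1/2}$, and define $\tilde A_l$ and
$\tilde B_m$ likewise. Each of the three families sums to $I$. Let $X$ and $Y$ be the means
$M_f$ and $M_g$ of the matrix measure $(y_i,\tilde D_i)$. By (i) and \eqref{F-4.6},
$$
u(X)\le v(Y),\qquad f(X)=\sum f(s_l)\tilde A_l,\qquad g(Y)=\sum g(t_m)\tilde B_m.
$$
Let $n_j,n_j'\in\cE$ represent the functionals $\eta_j,\zeta_j$. These vectors span $\cE$,
and $\sum n_j=\sum n_j'=e_0$. Put
$$
\xi_j:=G^{1/2}n_j,\qquad\xi_j':=G^{1/2}n_j',\qquad\xi:=G^{1/2}e_0=\sum\xi_j=\sum\xi_j'.
$$
If $j\ne j(l)$, then $n_j\perp\cF_{j(l)}$, so $\tilde A_l\xi_j=G^{-1/2}A_ln_j=0$. Hence the
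operators $F_j:=\sum_{l:\,j(l)=j}\tilde A_l$ satisfy $F_i\xi_j=0$ for $i\ne j$ and
$F_j\xi_j=\xi_j$. In particular, the $\xi_j$ are mutually orthogonal.

The matrix $X':=f^{-1}(\sum f(x_j)F_j)$ satisfies $X'\xi_j=x_j\xi_j$ and
$\|f(X)-f(X')\|\le\rho$. Thus
$$
\<u(X')\xi,\xi\>=\sum_ju(x_j)\|\xi_j\|^2=\sum_lu(x_{j(l)})\<\tilde A_l\xi,\xi\>.
$$
By \eqref{F-4.2} and the bound on the oscillation of $u$,
$$
\<u(X)\xi,\xi\>\ge\sum_lu(s_l)\<\tilde A_l\xi,\xi\>-{\eps\over2}\|\xi\|^2.
$$
The same argument shows that the $\xi_j'$ are mutually orthogonal and that
$$
\<v(Y)\xi,\xi\>\le\sum_mv(t_m)\<\tilde B_m\xi,\xi\>+{\eps\over2}\|\xi\|^2.
$$
Since $\<\tilde A_l\xi,\xi\>=\<A_le_0,e_0\>$ and $\<\tilde B_m\xi,\xi\>=\<B_me_0,e_0\>$,
inequality \eqref{F-4.7} now yields
$$
0\ge\<(u(X)-v(Y))\xi,\xi\>\ge\eps\|\xi\|^2.
$$
So $\xi=0$, and by orthogonality all $\xi_j$ and $\xi_j'$ vanish. As the $n_j,n_j'$ span
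$\cE$, this means $G=0$, a contradiction. Hence \eqref{F-4.3}--\eqref{F-4.5} has a solution,
and Theorem \ref{T-2.6} is proved.

\end{document}
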